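\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On the soliton width in spontaneously dimerized spin-Peierls chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the soliton of an adiabatic spin-Peierls chain with
supercritical frustration in the limit of a stiff lattice. Starting from
the known one-spinon properties of the rigid chain, and with no harmonic
approximation, we show that the soliton is a self-trapped spinon with a
universal profile. Its width grows as the cube root of the elastic
constant. In terms of the gap $\Delta$, the gap $\Delta_0$ of the rigid
chain and the spin velocity $v_s$, it is
$\xi\simeq1.86\,v_s/\sqrt{\Delta(\Delta-\Delta_0)}$. The usual relation
$\xi=v_s/\Delta$ therefore fails by an unbounded factor, and in this
regime frustration widens the soliton at fixed gap. We also obtain the
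magnetization profile, compare with published numerical data, and discuss
the elastic and magnetic interchain couplings.
\end{abstract}

\maketitle

A magnetic field drives a spin-Peierls (SP) system from its dimerized
state into an incommensurate phase, which near the transition is described
as an array of solitons. Each soliton is a wall between the two dimer
patterns and carries a spin $\frac12$. In CuGeO$_3$ its width has been
measured by x rays, which give 13.6 lattice spacings~\cite{Kiry}, and by
NMR, which gives between 6 and 10~\cite{USBH}. This compound has a sizable
next-nearest-neighbor exchange $\alpha J$, and so it became important to
know how the width depends on the frustration $\alpha$.

The standard theory is the self-consistent harmonic approximation of
Nakano and Fukuyama~\cite{NF}. It gives a distortion $\tanh(x/\xi)$ with
\begin{equation}
\xi=v_s/\Delta ,
\label{old}
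\end{equation}
where $v_s$ is the spin velocity and $\Delta$ the gap of the dimerized
state. Dobry and Riera~\cite{DR} extended Eq.~(\ref{old}) to frustrated
chains, including the range $\alpha>\alpha_c\simeq0.2411$ in which the
rigid chain dimerizes by itself and has a gap $\Delta_0$. They concluded
that frustration narrows the soliton at fixed gap and that the interchain
elastic coupling widens it. Zang \emph{et al.}~\cite{Zang} reached the
same conclusion about frustration.

Numerical work has not confirmed Eq.~(\ref{old}) above $\alpha_c$. At
$\alpha=0.4$ the exact diagonalizations of Ref.~\cite{DR} gave a slope of
1.63 for $\xi$ against $1/\Delta$, while $v_s$ was estimated as 0.707.
Density-matrix renormalization group (DMRG) calculations later showed that
the distortion is wider than the magnetization, by a factor which reaches
about 1.45 at $\alpha=\frac12$~\cite{USBH}. Uhrig~\cite{Uhrig} obtained a
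factor 1.24, appropriate to $\alpha_c$, by letting the harmonic
fluctuations depend on position. That refinement changes the numerical
coefficients and keeps the scale $v_s/\Delta$.

For $\alpha>\alpha_c$ there is another starting point. The rigid chain
already has mobile domain walls, the spinons~\cite{SS,Sor}, and an imposed
dimerization confines them~\cite{Khom,Affleck}. The work closest to ours
is that of Uhrig, Sch\"onfeld, Laukamp and Dagotto~\cite{USLD}, who solved
the Schr\"odinger equation of a spinon in a \emph{given} distortion. Our
goal is to solve the self-consistent problem, in which the spinon produces
the distortion that binds it.

We find that, as the elastic constant $K$ tends to infinity,
\begin{equation}
\xi\simeq0.682\left(\frac{K}{md^2}\right)^{1/3}
\simeq\frac{1.86\,v_s}{\sqrt{\Delta(\Delta-\Delta_0)}} ,
\label{main}
\end{equation}
where $m$ is the spinon mass and $d$ the dimer order of the rigid chain.
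The derivation uses two standard properties of the rigid chain, stated
below as (i) and (ii), which we do not prove for the lattice model. Given
these, the first form of Eq.~(\ref{main}) is asymptotically exact. The
second form uses in addition the known dependence of the gap on a weak
dimerization.

We set $J$ and the lattice spacing to one and take the Hamiltonian of
Ref.~\cite{DR},
\begin{align}
H&=H_0+\sum_j\delta_jh_j+\frac K2\sum_j\delta_j^2 ,\label{H}\\
H_0&=\sum_j\left(h_j+\alpha\,{\bf S}_j\cdot{\bf S}_{j+2}\right),\qquad
h_j={\bf S}_j\cdot{\bf S}_{j+1}.\nonumber
\end{align}
The bond variables $\delta_j=u_{j+1}-u_j$ are classical and sum to zero.
To have exactly one soliton we use a ring with an odd number $L$ of sites
and $S^z=\frac12$. For a spin state $\Psi$ let $w_j=\langle h_j\rangle$,
and let $\bar w$ be its average over the ring. The optimal distortion and
the energy are
\begin{equation}
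\delta_j=-\frac{w_j-\bar w}{K},\qquad
E=\langle H_0\rangle-\frac1{2K}\sum_j(w_j-\bar w)^2 .
\label{E}
\end{equation}
We shall minimize $E$ over all $\Psi$.

We fix $\alpha$ between $\alpha_c$ and the Lifshitz point
$\alpha_L\simeq0.538$, where the minimum of the spinon dispersion
splits~\cite{DS}. The infinite rigid chain then has two ground states,
with energy $e_\infty$ per site and
$\langle h_j\rangle=\bar h\pm(-1)^jd$. On an odd ring a spinon exchanges
these two states each time it goes around. Its position $X$ therefore
lives on a circle of length $2L$. The two properties we need are the
following.

(i) There is an $\eta>0$, independent of $L$, such that the eigenstates of
$H_0$ with energy below $Le_\infty+\epsilon_0+\eta$ are one-spinon states
$|k\rangle$. Their energies are $Le_\infty+\epsilon(k)$, with
\begin{equation}
\epsilon(k)=\epsilon_0+\frac{k^2}{2m}+O(k^4),\qquad
k\in\frac\pi L\left(\mathbb Z+\tfrac12\right),
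\label{disp}
\end{equation}
up to corrections exponentially small in $L$, which we omit. Here $k$ is
the crystal momentum measured from $\pm\pi/2$, and
$2\epsilon_0=\Delta_0$. We take $\eta$ small enough that
$\epsilon(k)-\epsilon_0\ge k^2/4m$ for these states.

(ii) The spinon is a wall of finite intrinsic size. With
$s(x)=\operatorname{sgn}\sin(\pi x/L)$, and uniformly in $j,k,k'$,
\begin{align}
\langle k'|h_j|k\rangle={}&\bar h\,\delta_{kk'}
+(-1)^jd\int_0^{2L}\!\frac{dX}{2L}\,e^{i(k-k')X}s(j-X)\nonumber\\
&+O(1/L),\label{ffh}\\
\langle k'|S^z_j|k\rangle={}&\frac{e^{i(k-k')j}}{L}
\left[g+O(|k|+|k'|)\right].\label{ffs}
\end{align}
Here $g=\frac12$ if $(k-k')L/\pi$ is even and $g=(-1)^j\mu$ if it is odd,
with $\mu$ a constant.

Property (i) is the exact spectrum of the sine-Gordon theory which
describes the chain just above $\alpha_c$~\cite{Affleck}. It has been
verified numerically on the lattice, in particular at
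$\alpha=\frac12$~\cite{Sor,DS}. The integral in Eq.~(\ref{ffh}) is the
usual kinematic pole of a kink form factor, whose residue is fixed by the
jump $2d$ of the order parameter~\cite{Smirnov,DM}. Its origin is explicit
in the Shastry-Sutherland states~\cite{SS}, which have an unpaired spin on
site $2n$ and overlaps $(-\frac12)^{|n-n'|}$. For a bond lying on one side
of both unpaired spins, the matrix element of $h_j$ is the overlap times
the value in the ground state on that side. This produces the step $s$.
For a bond between them it is at most $\frac34\,2^{-|n-n'|}$. This
remainder is summable over $n$ and $n'$, and gives the term $O(1/L)$.

The first step is to reduce Eq.~(\ref{E}) to a one-particle problem. We
write an arbitrary normalized state as $\Psi=\sum_kc_k|k\rangle+\chi$,
where $\chi$ contains all the states above the window of (i), and define
\begin{gather}
\psi(X)=\frac1{\sqrt{2L}}\sum_kc_ke^{ikX},\qquad\rho=|\psi|^2,\nonumber\\
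\sigma(x)=\int_0^{2L}s(x-X)\rho(X)\,dX .
\end{gather}
The magnetic excitation energy
$t=\langle H_0\rangle-Le_\infty-\epsilon_0$ is the sum of
$t_1=\sum_k[\epsilon(k)-\epsilon_0]|c_k|^2$ and a term
$t_2\ge\eta\|\chi\|^2$. Hence $\|\chi\|^2\le t/\eta$ and
$T\equiv\sum_kk^2|c_k|^2\le4mt$. The Cauchy-Schwarz inequality gives
\begin{equation}
\frac1L\Big(\sum_k|c_k|\Big)^2\le\frac{2T}{L}\sum_k\frac1{k^2+T}
\le2\sqrt T ,
\label{CS}
\end{equation}
because the last sum, extended to all $k$, equals
$L\tanh(L\sqrt T)/\sqrt T$. The remainder in Eq.~(\ref{ffh}) thus
contributes $O(\sqrt t)$ to $w_j$. So do the terms containing $\chi$,
since $h_j$ is bounded. Therefore
\begin{equation}
w_j=\bar h+(-1)^jd\,\sigma(j)+O(\sqrt t)
\label{w}
\end{equation}
for every state, uniformly in $j$.

The function $\sigma$ is bounded by one, and its total variation over a
length $L$ is at most two. It follows that
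$\bar w=\bar h+O(\sqrt t+1/L)$, and that the sum of $\sigma(j)^2$ differs
from the integral by $O(1)$. We also have
\begin{equation}
\int_0^Ls(x-X)s(x-Y)\,dx=L-2D(X,Y),
\end{equation}
where $D$ is the distance on the circle of length $2L$. Using
$\int\rho=1-\|\chi\|^2$ we obtain
\begin{gather}
\sum_j(w_j-\bar w)^2=d^2(L-2W)+O(L\sqrt t+1),\label{sumw}\\
W=\iint D(X,Y)\rho(X)\rho(Y)\,dX\,dY .\nonumber
\end{gather}
We measure the soliton energy from the uniformly dimerized state,
$E_s=E-L(e_\infty-d^2/2K)$, and introduce the length
\begin{equation}
\ell=\left(K/md^2\right)^{1/3}.
\label{ell}
\end{equation}
For $L\ge\ell$, Eqs.~(\ref{E}) and (\ref{sumw}) and the inequality
$2\sqrt t/\ell\le t+\ell^{-2}$ give
\begin{equation}
E_s-\epsilon_0=t+\frac{W}{m\ell^3}
+O\!\left(\frac{L}{\ell^2}\,(t+\ell^{-2})\right).
\label{red}
\end{equation}

The meaning of Eq.~(\ref{red}) is simple. Wherever the spinon is spread
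out, the two dimer patterns are superposed, the mean dimerization is
reduced, and the chain gains less from the lattice. This cost competes
with the kinetic energy, as for a Pekar polaron~\cite{Pekar}. From now on
we let $K\to\infty$ with
\begin{equation}
\ell\ll L\ll\ell^2 .
\label{window}
\end{equation}
The first condition isolates the soliton. The second is technical and
makes the error in Eq.~(\ref{red}) relatively small.

We next show that the ground state is governed by the functional
\begin{equation}
{\cal F}[f]=\int|f'|^2dx+2\iint|x-y|\,|f(x)|^2|f(y)|^2\,dx\,dy
\label{F}
\end{equation}
on the real line. Let $\gamma$ be its infimum for $\int|f|^2=1$. Take a
smooth normalized $f$ of compact support, and use
$\psi(X)=\ell^{-1/2}f(X/\ell)$ as a trial function. Its components outside
the window of (i) are smaller than any power of $1/\ell$ and can be
discarded. Equation~(\ref{red}) then gives
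$2m\ell^2(E_s-\epsilon_0)\to{\cal F}[f]$. For the ground state this
implies
\begin{equation}
\limsup\,2m\ell^2(E_s-\epsilon_0)\le\gamma .
\label{upper}
\end{equation}

For the opposite inequality, Eqs.~(\ref{red}) and (\ref{upper}) show that
the ground state has $t=O(\ell^{-2})$ and $W=O(\ell)$. Then
$\|\chi\|\to0$, and there is a point $Y$ with
$\int D(X,Y)\rho(X)dX=O(\ell)$. We place the origin at the nearest site.
The functions $f_K(x)=\ell^{1/2}\psi(\ell x)$, with $|x|\le L/\ell$, have
bounded $\int|f_K'|^2$ and bounded $\int|x||f_K|^2$. Any sequence of them
has therefore a subsequence which converges, uniformly and in mean square,
to a normalized $f$.

For fixed small $\kappa$, the components with $|k|>\kappa$ have weight at
most $T/\kappa^2\to0$ and do not affect this limit. The others satisfy
$\epsilon(k)-\epsilon_0\ge[1-O(\kappa^2)]k^2/2m$. Lower semicontinuity of
$\int|f'|^2$, followed by $\kappa\to0$, gives
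$\liminf2m\ell^2t_1\ge\int|f'|^2$. By Fatou's lemma, $\liminf2W/\ell$ is
at least the second term of ${\cal F}[f]$. Since ${\cal F}[f]\ge\gamma$
and $t_2\ge0$, these bounds are compatible with Eq.~(\ref{upper}) only if
all of them are saturated. Thus $f$ minimizes ${\cal F}$, the quantities
$2m\ell^2t_1$ and $2W/\ell$ converge to its two terms, and
\begin{equation}
\ell^2t_2\to0,\qquad
E_s=\epsilon_0+\frac{\gamma+o(1)}{2m\ell^2}.
\label{Es}
\end{equation}

The Euler-Lagrange equation of Eq.~(\ref{F}) is the one-dimensional
Schr\"odinger-Newton equation
\begin{equation}
-f''(x)+4f(x)\int|x-y|\,|f(y)|^2dy=\nu f(x),
\label{SN}
\end{equation}
whose ground state is known to be unique~\cite{CS}. We give a short
argument for this, because it also yields $\gamma$. It uses the cumulative
probability as the coordinate, a device familiar from optimal
transport~\cite{McCann}. Replacing $f$ by $|f|$ does not raise ${\cal F}$,
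and a nonnegative solution of Eq.~(\ref{SN}) has no zeros. A minimizer is
therefore positive, up to a constant phase, and
$\sigma(x)=\int\operatorname{sgn}(x-y)f(y)^2dy$ increases strictly from
$-1$ to $1$. We regard $p=d\sigma/dx=2f^2$ as a function of $\sigma$. The
second term of Eq.~(\ref{F}) equals $\int(1-\sigma^2)dx$, so that
\begin{equation}
{\cal F}=\int_{-1}^1\left[\frac{\dot p^{\,2}}8
+\frac{1-\sigma^2}{p}\right]d\sigma ,\qquad p(\pm1)=0,
\label{Fp}
\end{equation}
where the dot denotes $d/d\sigma$. Conversely, every positive $p$ of
finite energy defines a normalized $f$ through $x=\int d\sigma/p$.
Equation~(\ref{Fp}) is strictly convex in $p$. The minimizer is then
unique up to translations, and we call its centered form $f_*$, with
profile $\sigma_*$. Stationarity under dilations shows that the two terms
of ${\cal F}[f_*]$ are $\gamma/3$ and $2\gamma/3$.

A Gaussian $|f|^2$ of variance $a^2$ has
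${\cal F}=1/4a^2+4a/\sqrt\pi$, whose minimum is $3\pi^{-1/3}$. For a lower
bound we take $P=\operatorname{artanh}\sigma+\frac43\sigma$ and use
\begin{equation*}
\frac{1-\sigma^2}{p}\ge\sqrt{(1-\sigma^2)\dot P}-\frac{\dot Pp}{4},\qquad
\frac{\dot p^{\,2}}8+\frac{P\dot p}{4}\ge-\frac{P^2}8 .
\end{equation*}
We integrate $\dot Pp$ by parts. There is no boundary term, since
$p=O(\sqrt{1-\sigma^2})$ when $\int\dot p^{\,2}$ is finite. The result is
\begin{align}
\gamma&\ge\int_{-1}^1\left[\sqrt{\tfrac73-\tfrac43\sigma^2}
-\tfrac18P^2\right]d\sigma\nonumber\\
&=\frac{14}{27}+\frac7{2\sqrt3}\arctan\frac2{\sqrt3}-\frac{\pi^2}{48}.
\end{align}
The two bounds give
\begin{equation}
2.0448<\gamma<2.0484 .
\label{gamma}
\end{equation}

We can now read off the soliton. Equations~(\ref{E}) and (\ref{w}) give,
uniformly for $|j|<L/2$,
\begin{equation}
\delta_j=\pm(-1)^j\frac dK\left[\sigma_*(j/\ell)+o(1)\right].
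\label{profile}
\end{equation}
The shape $\sigma_*$ does not depend on $\alpha$, and it is not a
hyperbolic tangent. The potential in Eq.~(\ref{SN}) grows as $4|x|$, so
that $f_*$ has Airy tails and
$\ln(1-|\sigma_*|)\simeq-\frac83|x|^{3/2}$. We define the width by
\begin{equation}
\xi=\frac12\sum_j\left[1-(K\delta_j/d)^2\right],
\end{equation}
which returns the usual value for a profile $\tanh(x/\xi)$. By
Eq.~(\ref{sumw}), $\xi=W+O(L/\ell)$, and the error is $o(\ell)$. Hence
\begin{equation}
\frac\xi\ell\to\frac\gamma3,\qquad0.6816<\frac\gamma3<0.6828 .
\label{width}
\end{equation}
This is the first form of Eq.~(\ref{main}).

To compare with Eq.~(\ref{old}) we need the gap, computed as in
Ref.~\cite{DR} with the lattice frozen in its uniform pattern of amplitude
$d/K$. The lowest triplet is a pair of spinons bound by a string of
tension $2d^2/K$. Its energy follows the Airy law~\cite{Affleck,USLD}
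\begin{equation}
\Delta-\Delta_0\simeq\frac{z_1}{m^{1/3}}\left(\frac{2d^2}K\right)^{2/3}
=\frac{2^{2/3}z_1}{m\ell^2},
\label{airy}
\end{equation}
where $-z_1=-2.3381$ is the first zero of the Airy function. Above
$\alpha_c$, Ref.~\cite{DR} defines $v_s$ by writing the squared triplet
energy as $\Delta^2+v_s^2k^2+\dots$. The weakly bound pair has mass $2m$,
so $v_s^2\simeq\Delta/2m$. Eliminating $\ell$ and $m$ we find
\begin{equation}
\xi\simeq\frac{A\,v_s}{\sqrt{\Delta(\Delta-\Delta_0)}},\qquad
A=\frac\gamma3\left(2^{5/3}z_1\right)^{1/2}\simeq1.86 .
\label{new}
\end{equation}

Thus $v_s/\Delta$ tends to a finite limit while the true width diverges.
The harmonic approximation misses this effect because it expands around a
wall with a fixed center, whereas here the width is the zero-point spread
of that center. The effect of frustration is reversed as well. Suppose
that $\alpha$ is raised at constant $\Delta$ toward the value $\alpha^*$
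at which $\Delta_0(\alpha^*)=\Delta$, with $d\Delta_0/d\alpha>0$ there.
Then $K\to\infty$, and the width \emph{increases} without bound, as
$(\alpha^*-\alpha)^{-1/2}$.

The magnetization follows from Eq.~(\ref{ffs}). There are $O(L)$ momenta,
so $\sum_k|k||c_k|=O(\sqrt{LT})$. With Eq.~(\ref{CS}), the remainder in
Eq.~(\ref{ffs}) contributes $O(T^{3/4})=O(\ell^{-3/2})$. The terms
containing $\chi$ are $o(1/\ell)$ by Eq.~(\ref{Es}). Therefore
\begin{equation}
\ell\,\langle S_j^z\rangle=
\left[\tfrac12\pm(-1)^j\mu\right]f_*^2(j/\ell)+o(1).
\label{mag}
\end{equation}
The proportionality to the spinon density was obtained in
Ref.~\cite{USLD} with the Shastry-Sutherland states, for which
$|\mu|=11/6$. Self-consistency adds that the envelope $f_*^2=\sigma_*'/2$
is the \emph{derivative} of the distortion. In the harmonic theory it is
instead $\sqrt{1-\sigma^2}=\operatorname{sech}(x/\xi)$.

For an envelope $M(x)$ we define the magnetic width as
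$\xi_m=2(\int M)^2/(\pi^2\int M^2)$, which returns the usual value for
$\operatorname{sech}(x/\xi_m)$. Then $\xi/\xi_m=\pi^2\gamma I/6$, with
$I=\int f_*^4dx=\frac14\int p\,d\sigma$. The Cauchy-Schwarz inequality
bounds this integral on both sides:
\begin{gather*}
\frac{2\gamma}3\int p\,d\sigma\ge
\Big(\int\sqrt{1-\sigma^2}\,d\sigma\Big)^2=\frac{\pi^2}4,\\
\int p\,d\sigma=-\int\sigma\dot p\,d\sigma\le
\Big(\frac23\cdot\frac{8\gamma}3\Big)^{1/2}.
\end{gather*}
We obtain $0.45<I<0.48$ and the universal ratio
\begin{equation}
1.52<\frac{\pi^4}{64}\le\frac\xi{\xi_m}\le
\frac{\pi^2\gamma^{3/2}}{18}<1.61 .
\label{ratio}
\end{equation}

These results can be compared with published data at $\alpha=\frac12$,
with no adjustable parameter. There $d=3/8$,
$\Delta_0=0.234$~\cite{Sor}, and a variational calculation gives
$m\simeq0.535$~\cite{USLD}, so that $\xi\simeq1.62\,K^{1/3}$. The DMRG
study of Ref.~\cite{USBH} used $K=37$ at this point, and states that its
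distortive widths lie between 5 and 10. For this $K$,
Eq.~(\ref{width}) gives $\xi\simeq5.4$. Equation~(\ref{airy}) gives
$\Delta\simeq0.35$, from which $v_s/\Delta\simeq1.6$, too small by at
least a factor of three. The ratio of about 1.45 found in that study is
also close to Eq.~(\ref{ratio}). This last comparison is only
approximate, since those widths come from least-squares fits at finite
$K$.

It remains to consider a crystal of such chains. The interchain elastic
energy of Ref.~\cite{DR} is a sum of terms
$\frac12K_\perp(u_j^a-u_j^b)^2$ over neighboring chains $a,b$. It is
nonnegative and vanishes when all chains have the same distortion. In any
field the ground state is thus the single-chain one repeated, and
Eq.~(\ref{main}) holds for every $K_\perp$. That this coupling drops out
for modulations in phase was already remarked in Ref.~\cite{Uhrig}. The
widening obtained in Ref.~\cite{DR} comes from omitting the terms which
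connect different chains. For aligned solitons those terms restore the
single-chain equation, and for a soliton on one chain alone they produce
a confining string~\cite{Khom,Affleck}.

An exchange $J_\perp$ with $z$ neighboring chains does change the width,
and we evaluate this change to first order in $J_\perp$. By
Eq.~(\ref{mag}), aligned solitons polarized by the field acquire an energy
$\frac12zJ_\perp(\frac14\pm\mu^2)\ell^{-1}\int f^4$ per chain. The upper
sign applies when neighboring chains dimerize in phase, and the lower one
when they alternate. This adds $\lambda\int f^4$ to ${\cal F}$, with
$\lambda=zmJ_\perp(\frac14\pm\mu^2)\ell$. If the second term of
Eq.~(\ref{F}) is multiplied by a parameter $b$, scaling shows that the
minimum becomes $\gamma b^{2/3}+\lambda Ib^{1/3}$ to this order. The width
in units of $\ell$ is half the derivative with respect to $b$ at $b=1$,
which gives
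\begin{equation}
\xi\simeq\frac\gamma3\,\ell
+\frac I6\,zmJ_\perp\left(\tfrac14\pm\mu^2\right)\ell^2 ,
\label{perp}
\end{equation}
independently of $K_\perp$. A coupling which lowers the soliton energy
therefore \emph{narrows} it. This is opposite to the trend found in
Refs.~\cite{Zang,Uhrig}, where the energy gained grows with the width. In
the present regime the total staggered moment of a soliton is fixed, and
the gain varies as $1/\xi$.

Our results concern an isolated soliton on a classical lattice, and they
require $\Delta-\Delta_0\ll\Delta_0$. In the single-chain model of
CuGeO$_3$, with $\alpha\simeq0.35$, most of the gap is due to the
lattice~\cite{USBH,USLD}. That compound lies outside the range of
Eq.~(\ref{main}), and we do not claim to account for its measured width.
A quantitative theory for it would have to describe the crossover between
the scale $v_s/\Delta$, which applies at $\alpha_c$, and the
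self-trapping length found here.

\end{document}
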